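# A short proof of Komaki's domination theorem for Poisson prediction with different durations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komaki proved that, for independent Poisson counts with different observation and prediction durations, an explicit shrinkage prior improves on the power prior $\prod_i\lambda_i^{\beta_i-1}$ under Kullback–Leibler loss whenever $\sum_i\beta_i>1$. We prove the full theorem using the binomial theorem, one substitution, and the inequality $\log t\le t-1$. Given the total counts, the expected ratio of the two predictive densities equals $\int_0^1 g\big/\int_0^\infty g$ for an explicit positive function $g$. It is therefore less than one, and domination follows.

## 1. The theorem

Fix positive numbers $r_i,s_i,\beta_i$ for $i=1,\dots,d$. Let

$$X_i\sim\mathrm{Poisson}(r_i\lambda_i),\qquad Y_i\sim\mathrm{Poisson}(s_i\lambda_i)$$

be mutually independent, where $\lambda\in[0,\infty)^d$ is unknown. The risk of a predictive density $\hat p(y\mid x)$ is

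$$R(\lambda,\hat p)=\mathbb E_\lambda\log\frac{p(Y\mid\lambda)}{\hat p(Y\mid X)}.$$

The Bayesian predictive density of a prior $\pi$ is

$$\frac{\int p(y\mid\lambda)\,p(x\mid\lambda)\,\pi(\lambda)\,d\lambda}{\int p(x\mid\lambda)\,\pi(\lambda)\,d\lambda}.$$

Put

$$B=\sum_i\beta_i,\qquad \gamma_i=\frac1{r_i}-\frac1{r_i+s_i},\qquad a_i=\frac{r_i}{s_i}.$$

For $0<\alpha<B$, let $p_\beta$ and $p^*$ be the Bayesian predictive densities of the priors $\pi_\beta$ and $h\pi_\beta$, where

$$\pi_\beta(\lambda)=\prod_i\lambda_i^{\beta_i-1},\qquad h(\lambda)=\Big(\sum_i\lambda_i/\gamma_i\Big)^{-\alpha}.$$

For $x,z\in\mathbb N_0^d$ define

$$F(x)=\int_0^\infty u^{\alpha-1}\prod_i(1+u+a_iu)^{-x_i-\beta_i}\,du,$$

$$G(z)=\int_0^\infty g_z(v)\,dv,\qquad g_z(v)=v^{\alpha-1}\prod_i(1+a_iv)^{-z_i-\beta_i}.$$

Both integrals are positive, and they are finite because $0<\alpha<B$.

**Theorem.** *Let $B>1$ and $0<\alpha\le B-1$. Then*

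$$p^*(y\mid x)=p_\beta(y\mid x)\,\frac{G(x+y)}{F(x)}.\tag{1}$$

*Moreover, for every $\lambda$,*

$$\mathbb E_\lambda\!\left[\frac{p_\beta(Y\mid X)}{p^*(Y\mid X)}\;\middle|\;X+Y\right]<1\quad\text{almost surely},\tag{2}$$

*and*

$$R(\lambda,p^*)<R(\lambda,p_\beta)<\infty.\tag{3}$$

Statements (1) and (3) with $\alpha=B-1$ are Theorem 1 of Komaki [2]. In his notation, $F(x)=K\big(\tfrac{s}{r+s},x+\beta,\alpha\big)$ and $G(z)=K\big(\tfrac sr,z+\beta,\alpha\big)$. Taking all $\beta_i=1/2$ shows that the Jeffreys predictive density is dominated when $d\ge3$.

## 2. Previous results and what is new

**Equal durations.** Komaki [1] proved the case $r_1=\dots=r_d$, $s_1=\dots=s_d$, $\alpha=B-1$. There the risk difference depends only on $\sum_i\lambda_i$, and he differentiates a function of this one variable. That reduction is not available for general durations.

**Different durations.** The only earlier proof I know for arbitrary $r,s,\beta$ is Komaki's original one [2]. It rests on five lemmas and has four stages:

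1. Embed the counts in time-inhomogeneous Poisson processes with a specially chosen "harmonic time".
2. Write the risk difference as a time integral of differences of estimation risks.
3. Compute the Bayes estimators at each time, and remove $\lambda$ by Poisson summation by parts.
4. Determine the sign of the result using three recurrences for the function $K$.

Li and Komaki [3, Theorem 2, Corollary 3 and Section IV-A] obtain the Jeffreys case $\beta_i=1/2$, with $0<\alpha\le d/2-1$, from a general theorem on superharmonic priors. Their route is also infinitesimal. It reduces domination to a difference inequality on $\mathbb N_0^d$ at all durations, verifies that inequality for smooth priors by integration by parts, and reaches singular priors by approximation.

**A related method.** For Gamma scale models, Li and Komaki [4, Section 3] compare predictive risks by coupling the observed and total data and applying conditional Jensen's inequality. The proof below shares this strategy. Their argument uses the translation structure of the Gamma model in logarithmic coordinates, and their prior is constructed to satisfy the resulting criterion. The Poisson model has no such translation structure, and here the prior is prescribed.

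**What is new.** The new ingredient is the exact identity (5) below. Together with $\log t\le t-1$, it replaces all four stages above. The proof uses no intermediate times, derivatives of risks, estimators, summation by parts or recurrences. It also gives the stronger conclusion (2), which to my knowledge is new.

From [2] I keep only the device of writing $h$ as a mixture of exponentials to obtain (1), and I give that calculation in full. No result of [1]–[4] is assumed.

## 3. Proof of the theorem

**Step 1: the ratio of the predictive densities.** By the definition of a Bayesian predictive density,

$$\frac{p^*(y\mid x)}{p_\beta(y\mid x)}=\frac{\mathbb E_{\pi_\beta}[h(\lambda)\mid x,y]}{\mathbb E_{\pi_\beta}[h(\lambda)\mid x]},$$

where the expectations are posterior means under $\pi_\beta$. Under these posteriors the $\lambda_i$ are independent gamma variables. Their shapes and rates are $(x_i+\beta_i,\ r_i)$ given $x$, and $(x_i+y_i+\beta_i,\ r_i+s_i)$ given $(x,y)$. Now

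$$\Gamma(\alpha)\,h(\lambda)=\int_0^\infty u^{\alpha-1}\prod_i e^{-u\lambda_i/\gamma_i}\,du,$$

and a gamma variable with shape $k$ and rate $t$ has Laplace transform $w\mapsto(1+w/t)^{-k}$. Since

$$\frac1{r_i\gamma_i}=1+a_i,\qquad \frac1{(r_i+s_i)\gamma_i}=a_i,$$

Tonelli's theorem shows that the numerator is $G(x+y)/\Gamma(\alpha)$ and the denominator is $F(x)/\Gamma(\alpha)$. This proves (1).

**Step 2: condition on the totals.** Let $Z=X+Y$. Given $Z=z$, the $X_i$ are independent binomial variables with $z_i$ trials and success probability $q_i=r_i/(r_i+s_i)=a_i/(1+a_i)$. For $u>0$ put $v=u/(1+u)$. Then

$$1-q_i+\frac{q_i}{1+u+a_iu}=\frac{1+u}{1+u+a_iu}=\frac1{1+a_iv},$$

so the binomial theorem gives

$$\mathbb E\big[(1+u+a_iu)^{-X_i-\beta_i}\mid Z=z\big]=(1+u)^{-\beta_i}(1+a_iv)^{-z_i-\beta_i}.\tag{4}$$

Multiply over $i$ and integrate against $u^{\alpha-1}du$. The map $u\mapsto v$ takes $(0,\infty)$ onto $(0,1)$, and

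$$u^{\alpha-1}(1+u)^{-B}\,du=v^{\alpha-1}(1-v)^{B-1-\alpha}\,dv.$$

Therefore

$$\boxed{\ \mathbb E[F(X)\mid Z=z]=\int_0^1(1-v)^{B-1-\alpha}\,g_z(v)\,dv.\ }\tag{5}$$

Since $\alpha\le B-1$, the right side is at most $\int_0^1g_z$, which is less than $\int_0^\infty g_z=G(z)$. By (1), this proves (2).

**Step 3: take logarithms.** Let $L=p_\beta(Y\mid X)/p^*(Y\mid X)$. By (2), $\mathbb E_\lambda L<1$. Since $\log L\le L-1$,

$$R(\lambda,p^*)\le R(\lambda,p_\beta)+\mathbb E_\lambda L-1<R(\lambda,p_\beta),$$

provided $R(\lambda,p_\beta)$ is finite.

To check finiteness, note that $p_\beta$ is a product of gamma mixtures of Poisson laws, that is, of negative binomial laws:

$$p_\beta(y\mid x)=\prod_i\bigg\{q_i^{x_i+\beta_i}(1-q_i)^{y_i}\prod_{j=0}^{y_i-1}\frac{x_i+\beta_i+j}{1+j}\bigg\}.$$

Each fraction is at least $\min(\beta_i,1)$. Hence $-\log p_\beta(y\mid x)$ is bounded above by an affine function of $(x,y)$, and

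$$0\le R(\lambda,p_\beta)\le\mathbb E_\lambda[-\log p_\beta(Y\mid X)]<\infty.$$

This proves (3). $\qquad\blacksquare$

## 4. By-products

Nothing in this section is needed for the theorem.

### 4.1 Why these weights and this exponent

If $h$ used other weights $\gamma_i'$, the factor $1+u$ in Step 2 would become $1+u\gamma_i/\gamma_i'$. Up to scale, Komaki's weights are the only ones for which this factor is independent of $i$. This is what allows one substitution to serve all coordinates.

His exponent $B-1$ is the largest for which (2) holds. Indeed, let $B-1<\alpha<B$. Identities (1) and (5) remain valid, so

$$G(z)-\mathbb E[F(X)\mid Z=z]=\int_1^\infty g_z(v)\,dv-\int_0^1\big\{(1-v)^{B-1-\alpha}-1\big\}\,g_z(v)\,dv,$$

and the expression in braces is now positive. Multiply by $\prod_i(1+a_i)^{z_i}$ and let $\sum_i z_i\to\infty$. The first term is at most $\int_1^\infty g_0<\infty$, while the second integral tends to infinity by Fatou's lemma. So (2) fails for large $z$. This makes no claim about (3) for such $\alpha$.

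### 4.2 A tail bound and a bound on the gain

By (2) and Markov's inequality, for every $\lambda$ and every $c>0$,

$$\mathbb P_\lambda\big\{-\log p^*(Y\mid X)\ge-\log p_\beta(Y\mid X)+c\big\}<e^{-c}.$$

Thus shrinkage is exponentially unlikely to increase the realized logarithmic loss by much, uniformly in all parameters. This way of using a bound on an expected ratio is familiar from the work of Bell and Cover [5] on competitive optimality.

For $\alpha=B-1$, conditional Jensen's inequality and (5) give

$$R(\lambda,p_\beta)-R(\lambda,p^*)\ \ge\ \mathbb E_\lambda\log\frac{\int_0^\infty g_Z(v)\,dv}{\int_0^1g_Z(v)\,dv}.$$

Equality holds at $\lambda=0$, where $X=Z=0$ almost surely.

### 4.3 Superharmonic priors

Identity (4) also gives Corollary 3 of Li and Komaki [3], without its smoothness and integrability hypotheses. Call $f:\mathbb R^d\to[0,\infty]$ *superharmonic* if it is lower semicontinuous, is not identically infinite, and its mean over any sphere is at most its value at the centre.

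**Proposition.** *Let all $\beta_i=1/2$. Let $f\not\equiv0$ be nonnegative, superharmonic, and even in each coordinate. Let $p_f$ be the Bayesian predictive density of the prior*

$$f\big(\sqrt{\lambda_1/\gamma_1},\dots,\sqrt{\lambda_d/\gamma_d}\,\big)\,\pi_\beta(\lambda).$$

*Then either $p_f\equiv p_\beta$, or $R(\lambda,p_f)<R(\lambda,p_\beta)$ for every $\lambda\in(0,\infty)^d$.*

*Proof.* Averaging over spheres gives

$$\mathbb Ef(\theta+N)\le f(\theta)\tag{6}$$

for every $\theta$ and every centred isotropic Gaussian vector $N$.

Put $\theta_i=\pm\sqrt{\lambda_i/\gamma_i}$, with independent fair signs. Under each posterior in Step 1, $\theta$ has a density proportional to $\prod_i\theta_i^{2n_i}e^{-c_i\theta_i^2}$, with $n_i\in\mathbb N_0$ and $c_i>0$. This density is at most a multiple of a sufficiently wide isotropic Gaussian density centred at a point where $f$ is finite. By (6), the posterior means of $f$ are finite. They are positive because $f>0$ on a nonempty open set. So $p_f$ is well defined.

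Fix $z$. Let $\Theta$ have the posterior law of $\theta$ given the totals $z$. Obtain $\Theta'$ by drawing $X$ from its conditional law given $Z=z$, and then drawing $\theta$ from the posterior given $X$ alone. Both vectors have independent symmetric coordinates. Let $N\sim\mathcal N(0,\tfrac12I_d)$ be independent of $\Theta$. Identity (4), followed by a Gaussian integral, gives

$$\mathbb Ee^{-u(\Theta_i')^2}=(1+u)^{-1/2}\,\mathbb Ee^{-u\Theta_i^2/(1+u)}=\mathbb Ee^{-u(\Theta_i+N_i)^2}\qquad(u>0).$$

The law of a symmetric random variable is determined by the Laplace transform of its square. Hence $\Theta'$ has the law of $\Theta+N$.

Let $L=p_\beta(Y\mid X)/p_f(Y\mid X)$. The first display of Step 1, with $f$ in place of $h$, and (6) give

$$\mathbb E[L\mid Z=z]=\frac{\mathbb Ef(\Theta')}{\mathbb Ef(\Theta)}=\frac{\mathbb Ef(\Theta+N)}{\mathbb Ef(\Theta)}\le1.$$

Step 3 now yields $R(\lambda,p_f)\le R(\lambda,p_\beta)$. Equality forces $\log L=L-1$, and hence $L=1$, almost surely. When all $\lambda_i>0$, every pair $(x,y)$ has positive probability, so this means $p_f\equiv p_\beta$. $\qquad\blacksquare$

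The Gaussian step in this proof reflects the connection between Poisson–gamma kernels and squared Bessel processes studied by Miclo and Patie [6]. Their results are not used here.
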